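\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\fix}{\mathrm{Fix}}
\newcommand{\hfloc}{\mathrm{HF}^{\mathrm{loc}}}
\newcommand{\hmloc}{\mathrm{HM}^{\mathrm{loc}}}
\newcommand{\SL}{\mathrm{SL}_2(\R)}

\begin{document}

\title[Periodic points of surface symplectic diffeomorphisms]
{Periodic points of surface symplectic diffeomorphisms: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

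\begin{abstract}
Atallah, Bator\'eo and Ferreira proved that, on a closed surface of genus
$g\geq1$, a symplectic isotopy whose homological count of contractible fixed
points exceeds $2g-2$ has contractible periodic orbits of every large prime
period. They also proved that all contractible fixed points have zero mean index
if there are only finitely many periodic points. We derive both statements, with
every large period in place of every large prime, from the classical
Poincar\'e--Birkhoff theorem and a short finite-dimensional degree argument.
Floer homology is used only to interpret the hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{A theorem of Franks type in positive genus}
By the work of Franks \cite{Fra92,Fra96}, a symplectic diffeomorphism of the
sphere with three periodic points has infinitely many. On a closed surface of
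positive genus, Hamiltonian diffeomorphisms always have infinitely many periodic
points \cite{FH03,LC06,Hin09,Gin10}, but other symplectic diffeomorphisms may
have very few. Atallah, Bator\'eo and Ferreira \cite{ABF24} found the count of
fixed points that takes the place of Franks' threshold in this setting.

Throughout, $(\Sigma,\om)$ is a closed connected surface of genus $g\geq1$ with
an area form, and $\psi_t$, $t\in[0,1]$, is a smooth path of symplectic
diffeomorphisms from the identity to $\psi=\psi_1$. We write $\fix_0(\psi_t)$
for the set of fixed points $x$ of $\psi$ whose loop $t\mapsto\psi_t(x)$ is
contractible. Such a point has a mean index $\Delta(\psi_t,x)$ and, if it is
isolated, a local Floer homology $\hfloc(\psi_t,x)$, with coefficients in $\Q$
or in $\Z_2$. A $k$-periodic point is \emph{simple} if its least period is $k$,
and \emph{contractible} if it belongs to $\fix_0(\psi_t^k)$.

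\begin{thm}[cf.\ {\cite[Theorem 1.1]{ABF24}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Suppose that $\fix_0(\psi_t)$ is finite and that
\begin{equation}\label{eq:count}
\sum_{x\in\fix_0(\psi_t)}\dim\hfloc(\psi_t,x)>2g-2.
\end{equation}
Then $\psi$ has a simple contractible $k$-periodic point for every sufficiently
large integer $k$.
\item Suppose that $\psi$ has only finitely many periodic points. Then
$\Delta(\psi_t,x)=0$ for every $x\in\fix_0(\psi_t)$.
\end{enumerate}
\end{thm}

In \cite{ABF24} the first part is stated for prime $k$. The purpose of this note
is to give a short proof of Theorem~\ref{thm:main} in which the periodic points
are found by elementary means.

\begin{remark}
The proof in \cite{ABF24} uses the computation of Floer--Novikov homology, a
canonical complex for degenerate maps, a construction that blows up and doubles
the surface, and a Floer--Novikov version of the theory of symplectically
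degenerate maxima of \cite{Gin10,GG09}. When the flux vanishes it appeals to the
Conley conjecture. We use none of these, and the flux plays no role. The sequel
\cite{ABF26} develops the Floer--Novikov method for nondegenerate maps in higher
dimensions.
\end{remark}

\begin{remark}\label{rmk:Yan}
There is also a route through topological dynamics. In \cite[Remark~1.3]{ABF24} it
is sketched how to get unbounded periods from theorems of Le Calvez
\cite{LC06,LC22}. The closest work to ours is that of Yan \cite{Yan14} on
isolated fixed points with Lefschetz index one and zero rotation. Her results
hold for homeomorphisms and describe the periodic orbits more precisely than we
do. Together with Theorem~\ref{thm:dichotomy} below they also give all large
periods, so we claim no novelty for that improvement. Her proof, like Le
Calvez's, rests on the equivariant foliated version of Brouwer's translation
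theorem \cite{LC05}. We do not use any of these results.
\end{remark}

\subsection{Proof overview}
Two kinds of contractible fixed point force periodic points of all large periods.

\begin{thm}\label{thm:twist}
If $x\in\fix_0(\psi_t)$ and $\Delta(\psi_t,x)\neq0$, then $\psi$ has a simple
contractible $k$-periodic point for every integer $k>2/|\Delta(\psi_t,x)|$.
\end{thm}

The second kind is a \emph{degenerate extremum}: a degenerate fixed point of mean
index zero at which the generating function of $\psi$ has a strict local
extremum; see Definition~\ref{def:extremum}.

\begin{thm}\label{thm:extremum}
If $x\in\fix_0(\psi_t)$ is a degenerate extremum, then $\psi$ has a simple
contractible $k$-periodic point for every sufficiently large integer $k$.
\end{thm}

A count of Lefschetz indices shows that one of the two kinds must occur.

\begin{thm}\label{thm:dichotomy}
If $\fix_0(\psi_t)$ is finite and \eqref{eq:count} holds, then some
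$x\in\fix_0(\psi_t)$ has nonzero mean index or is a degenerate extremum.
\end{thm}

These three statements give the first part of Theorem~\ref{thm:main}, and
Theorem~\ref{thm:twist} alone gives the second.

Theorems~\ref{thm:twist} and~\ref{thm:extremum} are proved in the same way. We
lift the isotopy to the universal cover, where it is Hamiltonian, and look for an
orbit of period $k$ that winds once around a lift of $x$. Such an orbit is
automatically simple. It also has bounded length, so we may cut off the
Hamiltonian far away. If the mean index is nonzero, the Poincar\'e--Birkhoff
theorem provides the orbit. At a degenerate extremum there is no twist. Instead,
we can choose a Hamiltonian that is zero at the lift of $x$ and has no zero on a
small circle around it. Proposition~\ref{prop:circle} turns this condition into
the required orbit.

Most of the ingredients have earlier sources. The use of the Poincar\'e--Birkhoff
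theorem on the punctured universal cover is described in the introduction of
\cite{Yan14}. Theorem~\ref{thm:dichotomy} is a form of the dichotomy in
\cite{ABF24}, and its proof follows the index count of \cite[Remark~1.3]{ABF24}.
That degenerate extrema force periodic orbits was discovered by Hingston
\cite{Hin09}; see \cite{Gin10}, and \cite{Maz13} for a treatment by generating
functions on tori. Proposition~\ref{prop:circle} is a version for the annulus of
a theorem of Biran, Polterovich and Salamon \cite[Theorem~B]{BPS03}, which they
proved with Floer homology; see also \cite{Ish16}. We prove it directly, with
Chaperon's discrete action \cite{Cha84} and a linking argument in the style of
\cite{BR79,HZ94}. The contribution of this note is the reduction of
Theorem~\ref{thm:extremum} to that proposition, together with the short proof of
the latter.

\section{Preliminaries}\label{sec:prelim}

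In this section we fix a point $x\in\fix_0(\psi_t)$.

\subsection{The universal cover}
By Moser's theorem \cite{Mos65}, $\om$ is the area form of a metric of constant
nonpositive curvature. Lift this metric to the universal cover
$\widetilde\Sigma$, and take geodesic polar coordinates $(r,\theta)$,
$\theta\in\R/\Z$, centered at a lift of $x$. Let $\rho$ be the area of the disc
of radius $r$, so that $\om=d\rho\wedge d\theta$. The coordinate
\[
z=u+iv=\sqrt{\rho/\pi}\;e^{2\pi i\theta}
\]
identifies $(\widetilde\Sigma,\om)$ with $(\R^2,du\wedge dv)$. It is a smooth
chart at the origin as well, because $\rho/r^2$ is a smooth positive function of
$r^2$. Our convention for Hamilton's equations is
\[
\dot u=-\partial_vH,\quad \dot v=\partial_uH,
\qquad\text{or equivalently}\qquad
\dot\rho=-\partial_\theta H,\quad \dot\theta=\partial_\rho H.
\]

Let $\tpsi_t$ be the lift of $\psi_t$ that starts at the identity, and put
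$\tpsi=\tpsi_1$. This lift commutes with the deck transformations, and its
velocity field is bounded in the lifted metric. A point lies in
$\fix_0(\psi_t^k)$ exactly when its lifts are fixed by $\tpsi^k$. In particular,
$\tpsi(0)=0$.

\subsection{Mean index}\label{sec:index}
A path $M_t$ in $\SL$ with $M_0=I$ acts on the circle $\R/\Z$ of rays in the
plane. Lift this action to a path of homeomorphisms of $\R$ starting at the
identity, and let $h$ be its endpoint. The translation number of the path is
\[
\tau(M_t)=\lim_{n\to\infty}h^n(\theta)/n,
\]
which does not depend on $\theta$. If $\tau(M_t)=0$, then $h$ has a fixed point,
so the eigenvalues of $M_1$ are real and positive. A generator of
$\pi_1(\SL)=\Z$ changes $\tau$ by one. Hence two paths with the same endpoint and
the same translation number are homotopic with fixed endpoints.

The map $\SL\to S^1$ that defines the mean index in \cite{SZ92} sends $M$ to
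$e^{2\pi i\alpha}$, where $\alpha$ is the rotation number of $M$ on rays.
Therefore, up to a choice of sign that will not matter,
\[
\Delta(\psi_t,x)=2\,\tau\big(D\tpsi_t(0)\big).
\]

\subsection{Generating functions}
Let $f(u,v)=(U,V)$ be a symplectic diffeomorphism of the plane, or a germ of one,
for which $(U,v)$ are coordinates. The form $(V-v)\,dU+(u-U)\,dv$ is closed. A
primitive $S$ is called a \emph{generating function} of $f$, and it determines
$f$ through
\begin{equation}\label{eq:gen}
V-v=\partial_1S(U,v),\qquad u-U=\partial_2S(U,v).
\end{equation}
Consider a path $f_t$ of such maps with generating functions $S_t$.
Differentiating \eqref{eq:gen} in $t$ shows that the path is generated by the
Hamiltonian $H_t$ given by the Hamilton--Jacobi equation
\begin{equation}\label{eq:HJ}
H_t(U,V)=\partial_tS_t(U,v),\qquad\text{where } V=v+\partial_1S_t(U,v).
\end{equation}
Adding a function of $t$ to $S_t$, we can arrange that \eqref{eq:HJ} holds for
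any given Hamiltonian of the path.

Suppose now that $x$ is degenerate, that is, $D\tpsi(0)$ fixes a nonzero vector.
Choose the origin of the angle $\theta$, once and for all, so that this vector
lies on the $v$-axis. Then $D\tpsi(0)(u,v)=(u,v+cu)$ for some $c\in\R$. The map
$(u,v)\mapsto(U,v)$ has derivative $I$ at the origin, so the germ of $\tpsi$ has
a generating function, of the form
\begin{equation}\label{eq:S}
S(u,v)=\tfrac{c}{2}u^2+O(|z|^3).
\end{equation}

\begin{definition}\label{def:extremum}
The point $x$ is a \emph{degenerate extremum} if it is degenerate,
$\Delta(\psi_t,x)=0$, and $S$ has a strict local minimum or maximum at the
origin.
\end{definition}

\subsection{Local Floer homology}\label{sec:local}
The facts recalled here are needed only for Theorem~\ref{thm:dichotomy}. The
local Floer complex is defined over $\Z$, so by universal coefficients
\eqref{eq:count} over $\Q$ implies \eqref{eq:count} over $\Z_2$. We may thus work
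over $\Z_2$. Suppose that $x$ is an isolated fixed point. The following
properties are standard; see \cite[Section~3]{GG10} and \cite{Gin10}.
\begin{enumerate}
\item[(a)] If $x$ is nondegenerate, then $\dim\hfloc(\psi_t,x)=1$.
\item[(b)] If $x$ is degenerate, then $\dim\hfloc(\psi_t,x)=\dim\hmloc(S,0)$,
where $\hmloc(S,0)$ is the local Morse homology of the generating function
\eqref{eq:S} at its isolated critical point $0$.
\item[(c)] The homology $\hmloc(S,0)$ lies in degrees $0,1,2$, and its Euler
characteristic is the index of $\nabla S$ at $0$. It vanishes in degree $0$
unless $0$ is a strict local minimum, and in degree $2$ unless $0$ is a strict
local maximum.
\end{enumerate}
Property (b) is usually stated in coordinates in which the germ is $C^1$-close to
the identity. The coordinates $(\lambda u,v/\lambda)$ with $\lambda$ large are of
this kind, and passing to them only composes $S$ with a linear map.

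\subsection{Changing the isotopy and cutting off}
The first lemma lets us prescribe the isotopy near the origin. It is the familiar
extension of a loop of germs; compare \cite[Lemma~2.8]{Gin10}.

\begin{lem}\label{lem:path}
Let $f_t$ be a smooth path of symplectic germs fixing $0$, from the identity to
the germ of $\tpsi$, with $\tau(Df_t(0))=\tau(D\tpsi_t(0))$. Then $\tpsi$ is the
time-one map of a Hamiltonian $H_t$ on $\R^2$ such that $H_t(0)=0$, the form
$dH_t$ is uniformly bounded in the lifted metric, and the flow of $H$ agrees with
$f_t$ near $0$.
\end{lem}

\begin{proof}
On a small disc $D$ centered at $0$, the maps $e_t=\tpsi_t\circ f_t^{-1}$ form a
loop of symplectic embeddings $D\to\R^2$ based at the inclusion. As $s$ decreases
from $1$ to $0$, the embeddings
\[
z\mapsto s\,e_t(0)+\big(e_t(sz)-e_t(0)\big)/s
\]
deform this loop smoothly to the linear loop $De_t(0)$. The latter is
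contractible in $\SL$ by the assumption on $\tau$. So there is a smooth family of
symplectic embeddings $e_{s,t}\colon D\to\R^2$, $(s,t)\in[0,1]^2$, with
$e_{1,t}=e_t$, which is the inclusion when $s=0$ or $t\in\{0,1\}$.

For fixed $t$, take the Hamiltonian on $e_{s,t}(D)$ that generates
$s\mapsto e_{s,t}$ and vanishes at $e_{s,t}(0)$. Multiply it by
$\kappa\circ e_{s,t}^{-1}$, where $\kappa\in C_c^\infty(D)$ equals $1$ near $0$,
and extend it by zero. Let $\ell_t$ be its flow from $s=0$ to $s=1$. Then
$\ell_0=\ell_1=\mathrm{id}$, the $\ell_t$ are supported in one compact set, and
$\ell_t=e_t$ near $0$.

The path $\ell_t^{-1}\circ\tpsi_t$ joins the identity to $\tpsi$ and agrees with
$f_t$ near $0$. Outside a compact set its velocity field is that of $\tpsi_t$, so
this field is bounded. Let $H_t$ be its Hamiltonian with $H_t(0)=0$.
\end{proof}

A Hamiltonian defined for $t\in[0,1]$ will be repeated periodically in time. The
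possible jumps at integer times are harmless.

\begin{definition}
Let $k$ be a positive integer, and consider a Hamiltonian on $\R^2$ whose flow
fixes the origin. A \emph{$k$-loop} of it is a trajectory
$z\colon[0,k]\to\R^2\setminus\{0\}$ with $z(k)=z(0)$ and winding number $\pm1$
about the origin.
\end{definition}

Fix a smooth function $\beta\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and
to $0$ on $[2,\infty)$. For $H$ as in Lemma~\ref{lem:path} and $R>0$, put
\[
H^R_t=\beta(r/R)\,H_t.
\]

\begin{lem}\label{lem:cutoff}
Given $k$, the following holds for all sufficiently large $R$. If $H^R$ has a
$k$-loop, then $\psi$ has a simple contractible $k$-periodic point.
\end{lem}

\begin{proof}
We work in the lifted metric. Since $H_t(0)=0$ and $dH_t$ is bounded, $|H_t|/r$
is bounded. Hence $|dH^R_t|\leq C$ with $C$ independent of $R$, and a $k$-loop
$z(t)$ of $H^R$ has length at most $kC$. The closed ball of radius $kC$ about any
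point of the loop is a topological disc containing the loop. It must contain the
origin, because the winding number is nonzero. So the loop lies in
$\{r\leq kC\}$, and if $R>kC$ it is a $k$-loop of $H$.

Thus $\tpsi^k(z(0))=z(0)$, and $z(0)$ projects to a point of $\fix_0(\psi_t^k)$.
Let $d$ be the least period of that point. Then $d$ divides $k$, and
$\tpsi^d(z(0))=\gamma z(0)$ for a deck transformation $\gamma$. As $\gamma$
commutes with $\tpsi$, we get $\gamma^{k/d}=1$. The group $\pi_1(\Sigma)$ is
torsion free, so $\gamma=1$. The loop is therefore the $(k/d)$-fold iterate of
$z|_{[0,d]}$. Its winding number is $\pm1$, so $d=k$.
\end{proof}

\section{Degenerate extrema and periodic orbits}

\subsection{Hamiltonians with no zero on a circle}
For a Hamiltonian that depends only on $\rho$, the next statement follows from
the mean value theorem and the intermediate value theorem.

\begin{prop}\label{prop:circle}
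Let $K_t$, $t\in[0,1]$, be a smooth Hamiltonian supported in a compact subset of
$\R^2\setminus\{0\}$. Suppose that $a,m>0$ and that $|K_t|\geq m$ on the circle
$\{\rho=a\}$ for all $t$. Then $K$ has a $k$-loop for every integer $k>a/m$.
\end{prop}

\begin{proof}
Replacing $K_t(\rho,\theta)$ by $-K_t(\rho,-\theta)$ reflects the trajectories,
so we may assume that $K_t\geq m$ on the circle. Regard $K_t$ as a function of
$(\rho,\theta)\in\R\times\R$ which is $1$-periodic in $\theta$ and zero unless
$0<\rho<b$, for some $b$. We need a trajectory along which, after time $k$,
$\rho$ returns to its initial value and $\theta$ increases by $1$. Such a
trajectory is not constant, so it stays in $\{\rho>0\}$ and is a $k$-loop.

\medskip
\noindent\textbf{Step 1: the discrete action.}
Cut $[0,k]$ into $N$ equal intervals $I_1,\dots,I_N$, where $N$ is a multiple of
$k$. Take $N$ so large that the flow over any subinterval of any $I_j$ is
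uniformly $C^1$-close to the identity. These maps then have global generating
functions, with $(\rho,\theta)$ in the role of $(u,v)$. By \eqref{eq:HJ}, the
flow $\phi_j$ over $I_j$ has a generating function of the form
\[
S_j(\rho,\theta)=\int_{I_j}K_t\big(\rho,\Theta_t(\rho,\theta)\big)\,dt,
\qquad \Theta_t(\rho,\theta+1)=\Theta_t(\rho,\theta)+1.
\]
Hence $S_j$ is $1$-periodic in $\theta$, vanishes unless $0<\rho<b$, and
satisfies $S_j(a,\theta)\geq km/N>a/N$. Choose $\delta>0$ such that, for all $j$
and $\theta$,
\begin{equation}\label{eq:delta}
S_j(\rho,\theta)>a/N\qquad\text{whenever } |\rho-a|\leq\delta.
\end{equation}

For $(p,q)\in\R^N\times\R^N$, set $p_0=p_N$ and $q_{N+1}=q_1+1$, and define
\[
A(p,q)=\sum_{j=1}^N\big(p_j(q_{j+1}-q_j)-S_j(p_j,q_j)\big).
\]
Then
\begin{equation}\label{eq:grad}
\frac{\partial A}{\partial p_j}=q_{j+1}-q_j-\partial_1S_j(p_j,q_j),\qquad
\frac{\partial A}{\partial q_j}=p_{j-1}-p_j-\partial_2S_j(p_j,q_j).
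\end{equation}
By \eqref{eq:gen}, a critical point satisfies
$\phi_j(p_{j-1},q_j)=(p_j,q_{j+1})$ for all $j$. It thus gives a trajectory from
$(p_0,q_1)$ to $(p_0,q_1+1)$, as required.

\medskip
\noindent\textbf{Step 2: it suffices to show that $\inf|\nabla A|=0$.}
Consider a sequence along which $\nabla A\to0$. Since $A$ is invariant under
$q\mapsto q+(1,\dots,1)$, we may assume that $q_1\in[0,1]$. By \eqref{eq:grad},
the differences $q_{j+1}-q_j$ and $p_{j-1}-p_j$ are bounded. Moreover,
\[
\sum_j\frac{\partial A}{\partial p_j}=1-\sum_j\partial_1S_j(p_j,q_j)
\]
tends to zero, so eventually each term of the sequence has some $p_j\in[0,b]$.
The sequence is therefore bounded, and a subsequence converges to a critical
point.

\medskip
\noindent\textbf{Step 3: linking.}
For $p\in\R^N$, let $\bar p$ be the mean of its entries and put
$p'_j=p_j-\bar p$. Choose $E>\sum_j\sup|S_j|$ and let $\mu=(a+E)/\delta^2$. The
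solid cylinder
\[
B=\{p\in\R^N : -E\leq\bar p\leq a,\ |p'|\leq\delta\}
\]
is compact and contains $0$ in its interior. Define $q(p)$ by
\[
q_1=0,\qquad q_{j+1}-q_j=1/N-\mu p'_j.
\]
This is consistent with $q_{N+1}=q_1+1$, because $\sum_jp'_j=0$. We have
\[
A(p,q(p))=\bar p-\mu|p'|^2-\sum_jS_j(p_j,q_j).
\]
This expression is negative on all of $\partial B$: where $\bar p=-E$ by the
choice of $E$, where $|p'|=\delta$ by the choice of $\mu$, and where $\bar p=a$
by \eqref{eq:delta}. On the other hand,
\[
A(0,q)=0\qquad\text{for every } q.
\]

The field $-\nabla A$ is globally Lipschitz, so its flow $\eta_s$ exists for all
$s$. For $s\geq0$, let $G_s\colon B\to\R^N$ send $p$ to the first component of
$\eta_s(p,q(p))\in\R^N\times\R^N$. Then $G_0$ is the inclusion. Since $A$ does
not increase along the flow, no $G_s$ has a zero on $\partial B$. By homotopy
invariance of the Brouwer degree, every $G_s$ has a zero $p\in B$. For this $p$,
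the function $A$ vanishes at $\eta_s(p,q(p))$, and therefore
\[
s\,\inf|\nabla A|^2\leq\int_0^s\big|\nabla A\big(\eta_\sigma(p,q(p))\big)\big|^2
\,d\sigma=A(p,q(p))\leq a+E.
\]
Letting $s\to\infty$ gives $\inf|\nabla A|=0$.
\end{proof}

\subsection{From a degenerate extremum to periodic orbits}

\begin{proof}[Proof of Theorem~\ref{thm:extremum}]
Let $S$ be the generating function \eqref{eq:S}. Since
$\partial_1\partial_2S(0)=0$, each function $tS$, $t\in[0,1]$, generates a
symplectic germ $f_t$ fixing $0$. This path joins the identity to the germ of
$\tpsi$. Its linearization $(u,v)\mapsto(u,v+tcu)$ fixes the $v$-axis, so it has
translation number zero, as does $D\tpsi_t(0)$. Let $H$ be given by
Lemma~\ref{lem:path}.

By \eqref{eq:HJ}, near the origin we have $H_t(U,V)=S(U,v)$, where
$(U,V)\mapsto(U,v)$ is a local diffeomorphism that fixes $0$ and depends smoothly
on $t$. This has two consequences. First, uniformly in $t$,
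\begin{equation}\label{eq:taylor}
H_t(u,v)=\tfrac c2u^2+O(|z|^3).
\end{equation}
Second, since the extremum of $S$ is strict, there is a punctured neighborhood of
the origin in which no $H_t$ vanishes. Hence there are $a,m>0$ such that
$|H_t|\geq m$ on $\{\rho=a\}$ for all $t$.

Fix an integer $k>a/m$. Then fix $R$ as in Lemma~\ref{lem:cutoff}, so large that
$H^R=H$ on $\{\rho\leq a\}$. For $\eps>0$ with $4\pi\eps^2<a$, put
\[
K_t=\big(1-\beta(|z|/\eps)\big)H^R_t.
\]
By Proposition~\ref{prop:circle}, $K$ has a $k$-loop $z(t)=(u(t),v(t))$. We claim
that, when $\eps$ is small, this loop avoids the disc $\{|z|\leq2\eps\}$. It is
then a $k$-loop of $H^R$, and Lemma~\ref{lem:cutoff} finishes the proof.

In the proof of the claim, norms are Euclidean and all constants are independent
of $\eps$. As $H^R$ is smooth and compactly supported, \eqref{eq:taylor} gives
\[
|H^R_t|\leq C_0(u^2+|z|^3),\qquad|\nabla H^R_t|\leq C_0(|u|+|z|^2)
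\]
on the whole plane. The gradient of $\beta(|z|/\eps)$ has norm at most
$2\sup|\beta'|/|z|$. Since the loop stays in the support of $H^R$, it follows
that
\begin{equation}\label{eq:speed}
|\dot z|=|\nabla K_t(z)|\leq C_1(|u|+|z|^2)\leq C_2|z|.
\end{equation}
Suppose that the loop meets $\{|z|\leq2\eps\}$. By Gronwall's inequality,
$|z(t)|\leq2e^{C_2k}\eps$ for all $t\in[0,k]$, and then \eqref{eq:speed} gives
$|\dot u|\leq C_1|u|+C_3\eps^2$. The loop winds around the origin, so it meets
both coordinate axes. Starting at a time when $u=0$ and applying Gronwall's
inequality again, we get $|u(t)|\leq C_4\eps^2$ for all $t$. At a time when $v=0$
we therefore have $|z|\leq C_4\eps^2$, which is less than $\eps$ if $\eps$ is
small. But $K$ vanishes on $\{|z|\leq\eps\}$, so the loop is constant. This
contradiction proves the claim.
\end{proof}

\section{Proofs of the remaining statements}

\subsection{Proof of Theorem~\ref{thm:twist}}
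We use the Poincar\'e--Birkhoff theorem in its classical form
\cite{Bir13,BN77}: \emph{if an area preserving homeomorphism of the strip
$[0,b]\times\R$ commutes with $(\rho,\theta)\mapsto(\rho,\theta+1)$, preserves
each boundary line, and moves the points of the two lines in opposite directions,
then it has a fixed point.}

Apply Lemma~\ref{lem:path} to the path $f_t=\tpsi_t-\tpsi_t(0)$ to obtain $H$.
Write $\tau=\tau(D\tpsi_t(0))$, so that the assumption on $k$ reads $k|\tau|>1$.
We treat the case $\tau>0$; the other is symmetric. Take $R$ as in
Lemma~\ref{lem:cutoff}, and take $b$ such that $H^R$ is supported in
$\{\rho<b\}$.

The flow of $H^R$ is smooth and fixes the origin. In the coordinates
$(\rho,\theta)$ it therefore extends to an isotopy of area preserving
homeomorphisms of $[0,b]\times\R/\Z$, which acts on $\{\rho=0\}$ as
$D\tpsi_t(0)$ acts on rays. Lift this isotopy to the strip, and let $\Phi$ be its
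time-$k$ map. With $h$ as in Section~\ref{sec:index},
\[
\Phi(0,\theta)=(0,h^k(\theta)),\qquad\Phi(b,\theta)=(b,\theta).
\]
We have $h^k(\theta)>\theta+1$ for every $\theta$, since iterating the opposite
inequality at a single point would give $k\tau\leq1$. Thus $\Phi-(0,1)$ moves the
two boundary lines in opposite directions. It has a fixed point, necessarily in
the interior, and the trajectory of that point is a $k$-loop of $H^R$. Now apply
Lemma~\ref{lem:cutoff}. \qed

\subsection{Proof of Theorem~\ref{thm:dichotomy}}
Consider the pairs $(t,y)\in[0,1]\times\Sigma$ such that $\tpsi_t$ fixes the
lifts of $y$. They form an open and closed subset of the compact set
$\{(t,y):\psi_t(y)=y\}$. The slice of this subset is $\Sigma$ at $t=0$ and
$\fix_0(\psi_t)$ at $t=1$. In particular, the points of $\fix_0(\psi_t)$ are
isolated fixed points of $\psi$. By homotopy invariance of the fixed point index
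(see \cite[Chapter~I]{Jia83}), their Lefschetz indices satisfy
\begin{equation}\label{eq:lefschetz}
\sum_{x\in\fix_0(\psi_t)}L(\psi,x)=\chi(\Sigma)=2-2g.
\end{equation}

Let $x\in\fix_0(\psi_t)$ have mean index zero, and suppose that it is not a
degenerate extremum. We claim that
\begin{equation}\label{eq:dim}
\dim\hfloc(\psi_t,x)=-L(\psi,x).
\end{equation}
If $x$ is nondegenerate, then by Section~\ref{sec:index} the eigenvalues of
$D\tpsi(0)$ are $\lambda$ and $1/\lambda$ with $\lambda>1$. Hence $L(\psi,x)=-1$,
and \eqref{eq:dim} follows from property (a) in Section~\ref{sec:local}. If $x$
is degenerate, then \eqref{eq:gen} gives
\[
z-\tpsi(z)=(\partial_2S,-\partial_1S)(U,v).
\]
The change of variables $(u,v)\mapsto(U,v)$ preserves orientation, so $L(\psi,x)$
is the index of $\nabla S$ at $0$. By (c), $\hmloc(S,0)$ is concentrated in
degree $1$ and has Euler characteristic $L(\psi,x)$. Now \eqref{eq:dim} follows
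from (b).

If the theorem failed, \eqref{eq:dim} would hold at every point of
$\fix_0(\psi_t)$. By \eqref{eq:lefschetz}, the sum in \eqref{eq:count} would then
equal $2g-2$, contrary to the hypothesis. \qed

\end{document}
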